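\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GS}{\textsc{Geodetic-Set}}
\newcommand{\WGS}{\textsc{Weighted-Geodetic-Set}}
\newcommand{\EGS}{\textsc{Edge-Geodetic-Set}}
\newcommand{\ISAT}{\textsc{Interval-Sat}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ol}{\overline}

\title{Geodetic Set Is Polynomial at Treewidth Two\\ and NP-Complete at Treewidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few vertices of a graph can one select so that the shortest paths between them visit every
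vertex? This \emph{geodetic set} problem is known to be polynomial on outerplanar graphs and
$\NP$-hard on graphs of pathwidth $17$ and feedback vertex number $13$. Its complexity on
series-parallel graphs was left open by Kellerhals and Koana in 2020. We settle their question and
find the exact treewidth at which the problem becomes hard.

We give an $O(n^6)$ algorithm for all graphs of treewidth at most two, allowing arbitrary positive
edge lengths and nonnegative vertex costs. It adapts the distance--demand profiles that Etgar,
Gilbert, and Tucker-Foltz introduced for metric repair. For every larger constant treewidth we give
a polynomial-time approximation scheme.

The exact algorithm cannot be pushed to the next value of the treewidth unless $\mathsf P=\NP$: we
prove that the problem is $\NP$-complete on unweighted bipartite graphs that have treewidth at most
three, feedback vertex number at most two, and pathwidth at most five.
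\end{abstract}

\section{Introduction}

Shortest paths give a graph a notion of betweenness. A vertex lies between $x$ and $y$ if some
shortest $x$--$y$ path visits it, and the set of all such vertices plays the role of the line
segment from $x$ to $y$. One may then ask for a small set of points whose segments fill the whole
space. In a transport network, this is a small set of stations such that every location lies on a
fastest route from one station to another.

A set with this property is called \emph{geodetic}, and the problem of finding a smallest one was
introduced by Harary, Loukakis, and Tsouros~\cite{HLT93}. On a tree the answer is the set of leaves,
so one might expect the problem to stay easy on graphs that are close to trees. However, a vertex
can be covered by two solution vertices that are far from it and far from each other, and whether
this happens depends on exact distances. Even a small separator can therefore carry a great deal of
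information about a solution.

The known results leave a wide gap. Mezzini~\cite{Mez18} gave a polynomial-time algorithm for
outerplanar graphs, a proper subclass of the graphs of treewidth two. Kellerhals and
Koana~\cite{KK22} proved $\mathsf W[1]$-hardness for the treewidth. They asked whether constant
width gives polynomial time, and singled out series-parallel graphs as a case that was already open.
Tale~\cite{Tal25} answered the general question by proving $\NP$-completeness at pathwidth $17$ and
feedback vertex number $13$. The series-parallel case remained.

\begin{quote}
Can a minimum geodetic set of a series-parallel graph be found in polynomial time, and if so,
\emph{at which treewidth does hardness begin?}
\end{quote}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
\textbf{Graph class} & \textbf{Complexity} & \textbf{Reference}\\
\hline
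Outerplanar & polynomial & \cite{Mez18}\\
Treewidth $\le 2$ & $O(n^6)$, with lengths and costs & Section~\ref{sec:sp}\\
Treewidth $\le r$ & $(1+\varepsilon)$-approximation in $n^{O(r/\varepsilon)}$ & Section~\ref{sec:ptas}\\
\hline
$\mathrm{fvn}\le 13$, pathwidth $\le 17$ & $\NP$-complete & \cite{Tal25}\\
Treewidth $\le 3$, $\mathrm{fvn}\le 2$, pathwidth $\le 5$ & $\NP$-complete & Section~\ref{sec:hard}\\
\hline
\end{tabular}
\caption{\GS{} on tree-like graphs with $n$ vertices. Here $\mathrm{fvn}$ is the feedback vertex
number. Bounds listed in one row hold simultaneously.}
\label{tab:results}
\end{table}

\subsection{Our results}

We answer both parts of the question: treewidth two is tractable and treewidth three is not.
Table~\ref{tab:results} places our results next to the previous bounds.

\paragraph{Algorithms.}
Our main result resolves the series-parallel case. It holds for a weighted version of the problem,
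with a number of operations that does not depend on the weights.

\begin{theorem}[Section~\ref{sec:sp}]\label{thm:intro-sp}
In a graph of treewidth at most two with positive edge lengths and nonnegative vertex costs, a
geodetic set of minimum cost can be found with $O(n^6)$ arithmetic operations.
\end{theorem}

\noindent The same algorithm solves \EGS{}, where the shortest paths must cover every edge. On graphs
of larger treewidth we can come arbitrarily close to the optimum.

\begin{theorem}[Section~\ref{sec:ptas}]
Given a tree decomposition of width $r\ge1$ and a number $0<\varepsilon\le 1$, a geodetic set of size
at most $1+\varepsilon$ times the minimum can be found in time $n^{O(r/\varepsilon)}$.
\end{theorem}

\paragraph{Hardness.}
Exact optimization is hard as soon as two vertices are added to a forest.

\begin{theorem}[Section~\ref{sec:hard}]\label{thm:intro-hard}
\GS{} and \EGS{} are $\NP$-complete on unweighted bipartite graphs that simultaneously have treewidth
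at most $3$, feedback vertex number at most $2$, and pathwidth at most $5$.
\end{theorem}

\noindent A graph of feedback vertex number at most one has treewidth at most two. Hence
Theorems~\ref{thm:intro-sp} and~\ref{thm:intro-hard} determine two thresholds exactly.

\begin{corollary}
On graphs of treewidth at most $r$, \GS{} is polynomial for $r\le 2$ and $\NP$-complete for $r\ge 3$.
On graphs of feedback vertex number at most $f$, it is polynomial for $f\le 1$ and $\NP$-complete for
$f\ge 2$. The same holds for \EGS{}.
\end{corollary}

\subsection{Related work}

Besides outerplanar graphs~\cite{Mez18}, the tractable tree-like classes include
block-cacti~\cite{EE14} and chordal graphs of bounded treewidth~\cite{CDF+20}. The latter class
contains the $2$-trees but not their subgraphs, which may have long induced cycles. The problem is
fixed-parameter tractable in the feedback edge number and in the treedepth~\cite{KK22}. It is also
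fixed-parameter tractable in treewidth plus diameter, with a double-exponential
dependence~\cite{FGK+24}. Hein and Wanke~\cite{HW26} recently gave a linear-time algorithm for
\emph{directed} series-parallel graphs. Those graphs are acyclic, so a path can leave a component of
the decomposition only through its sink. The difficulty in the undirected case is that the two
terminals compete. On general graphs the problem has an $O(n^{1/3}\log n)$-approximation and no
$o(\log n)$-approximation unless $\mathsf P=\NP$~\cite{CFG+20}.

\GS{} is often studied together with \textsc{Metric-Dimension}, and the two problems share many
lower bounds~\cite{FGK+24,LP22,Tal25}. Benoit~\cite{Ben26} has shown that \textsc{Metric-Dimension}
is $\NP$-complete at treewidth two, so Theorem~\ref{thm:intro-sp} separates them on this class.

The design of our exact algorithm comes from the work of Etgar, Gilbert, and
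Tucker-Foltz~\cite{EGT26} on metric repair. Their dynamic program describes a piece of the graph by
the distances it realizes between its terminals and by a \emph{demand} on the unprocessed part.
Demands are projected through terminal distances when pieces are composed, and only the extreme
demand is kept. We follow this plan, although we do not use any of their theorems. In their problem
every constraint is a lower bound on a path length, and constraints combine by taking a maximum. In
ours each vertex needs \emph{some} pair of solution vertices to cover it, so a different argument is
needed to show that extreme values suffice.

Our other two results also build on known techniques. Cutting a tree decomposition at nodes where
the local optimum first becomes large is a standard device; see Hols, Kratsch, and
Pieterse~\cite{HKP20}. Encoding numbers by paths of complementary lengths appears in~\cite{KK22}.
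Comparing such numbers through three shared vertices was done by Li and Pilipczuk~\cite{LP22} for
\textsc{Metric-Dimension} and by Tale~\cite{Tal25} for \GS{}. Tale's reduction uses three such
triples and four further shared vertices. Our contribution is a construction that needs a single
triple and no other shared vertex.

\subsection{Technical overview}

\paragraph{Supply and demand across two terminals.}
Suppose that terminals $s,t$ separate a set $A$ from the rest of the graph. Seen from outside, a
vertex $x\in A$ is described by its \emph{offset} $d(x,s)-d(x,t)$, which decides through which
terminal its shortest paths leave. A partial solution has a whole set of offsets, and there can be
exponentially many such sets. We show that only the smallest and the largest offset matter. Indeed,
an outside vertex $z$ lies between $x$ and an outside vertex $y$ exactly when $d(x,y)-d(x,z)$ reaches
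its upper bound $d(z,y)$, and this difference is a monotone function of the offset of $x$.

A \emph{profile} records these two offsets, together with three bits that describe the shortest
paths that leave $A$ and come back. A state of the dynamic program is a pair of profiles: what the
partial solution \emph{supplies} to the outside, and what it \emph{demands} in return. One
composition operation both merges supplies and projects demands.

\paragraph{Approximation by buying separators.}
Once every vertex of a separator is in the solution, the two sides can be covered independently. We
buy a bag of the tree decomposition whenever the part below it needs about $r/\varepsilon$ solution
vertices. That part can then be solved by exhaustive search, and its optimum pays for the bag.

\paragraph{Why a third terminal makes the problem hard.}
With three terminals $a,b,c$, a vertex has two offsets. A shortest path can use $c$ only if that
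route is at least as good as both of the others, which lets us test whether a number lies in an
interval. We reduce from a version of satisfiability in which each literal occurs in an interval of
clauses, and attach each clause to $c$ by a path that only a literal of that clause can cover.

The main obstacle is that a solution can cheat by selecting a vertex closer to $c$, since such a
vertex passes more tests. We prevent this with two \emph{probes} per variable. Covering a probe from
the farther of the two literals relies on an exact tie between two routes, and a single step towards
$c$ breaks the tie. Each gadget is a tree with only one connection to $b$, so deleting $a$ and $c$
leaves a forest.

\subsection{Organization}
Section~\ref{sec:notation} defines the problems. The exact algorithm is in Section~\ref{sec:sp}, the
approximation scheme in Section~\ref{sec:ptas}, and the reduction in Section~\ref{sec:hard}. These
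three sections can be read independently. Section~\ref{sec:conclusion} lists open problems.

\section{Notation and Problem Statement}\label{sec:notation}

All graphs $G=(V,E)$ are finite, simple, and undirected. Components can be treated separately, so we
assume that $G$ is connected, and also that $n=|V|\ge 3$. Edges have positive rational lengths, which
all equal $1$ in an \emph{unweighted} graph. We write $d(x,y)$ for the distance in $G$; distances are
always measured in the whole graph. A \emph{geodesic} is a shortest path, possibly with a single
vertex. Because lengths are positive, every $x$--$y$ walk of length $d(x,y)$ is a geodesic. Define
\[
I(x,y)=\{v\in V: d(x,v)+d(v,y)=d(x,y)\},\qquad I(S)=\bigcup_{x,y\in S}I(x,y).
\]
A set $S\subseteq V$ is \emph{geodetic} if $I(S)=V$. It is \emph{edge geodetic} if every edge lies on
a geodesic with both ends in $S$. Every edge geodetic set is geodetic.

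\begin{problem}[\GS{}, \EGS{}]
Given an unweighted graph $G$ and an integer $k$, does $G$ have a geodetic (respectively, edge
geodetic) set of size at most $k$?
\end{problem}

\begin{problem}[\WGS{}]
Given a graph $G$ with edge lengths and costs $\kappa:V\to\mathbb Q_{\ge0}$, find a geodetic set $S$
that minimizes $\kappa(S)=\sum_{v\in S}\kappa(v)$.
\end{problem}

A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V$, called bags, such that
every edge of $G$ lies in a bag and the bags containing any one vertex form a nonempty subtree. Its
width is the largest bag size minus one. The \emph{treewidth} of $G$ is the least width of a tree
decomposition, and the \emph{pathwidth} is the least width when the tree must be a path. The
\emph{feedback vertex number} is the least number of vertices whose deletion leaves a forest.

We use the standard \emph{separation property}~\cite[Chapter~7]{CFK+15}: if $x$ and $y$ belong to
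bags on opposite sides of a tree edge, then every $x$--$y$ path in $G$ meets the intersection of the
two bags at that tree edge. For fixed $r$, a graph of treewidth at most $r$ can be given a tree
decomposition of width at most $r$ in linear time~\cite{Bod96}.

\section{Series-Parallel Graphs}\label{sec:sp}

Throughout this section $G$ has treewidth at most two. This includes all series-parallel graphs, and
we do not assume that $G$ is $2$-connected.

\subsection{Set up}

Information will travel in both directions along the decomposition, so we work with an unrooted form
of it in which every vertex has its own leaf.

\begin{definition}[Terminal tree]
A \emph{terminal tree} of $G$ is a tree $T$ whose leaves are the vertices of $G$ and whose other
nodes have degree three. Each tree edge $f$ carries a set $B_f$ of one or two vertices of $G$, its
\emph{terminals}, and the following hold.
\begin{itemize}
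\item[(T1)] If $f$ is the tree edge at the leaf $v$, then $B_f=\{v\}$.
\item[(T2)] If a path of $T$ starts with $f'$, ends with $f''$, and contains $f$, then every path of
$G$ from $B_{f'}$ to $B_{f''}$ meets $B_f$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tree}
A terminal tree of $G$ exists and can be found in time $O(n^2)$.
\end{lemma}

\begin{proof}
Take a tree decomposition of width at most two, and contract tree edges until no bag is contained in
an adjacent bag. Adjacent bags now share at most two vertices, and they share at least one because
$G$ is connected. We modify the decomposition in three steps, each of which keeps this property.

First, for every $v\in V$, attach a new leaf with bag $\{v\}$ to a node whose bag contains $v$, and
name this leaf $v$. Second, consider in turn each node $\nu$ whose bag has three vertices. Give $\nu$
three new neighbors, whose bags are the three pairs in its bag. Detach each old neighbor from $\nu$
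and attach it to a new neighbor whose bag contains all the vertices it shared with $\nu$. After this
step, every node of degree greater than three has a bag of size at most two. Third, replace each
such node by a tree of copies of itself, so that all degrees are at most three.

Let $B_f$ be the intersection of the two bags at $f$. Then (T1) holds at the named leaves, and (T2)
is the separation property. Finally, repeatedly delete unnamed leaves, and eliminate each node of
degree two by contracting one of its tree edges that is not incident with a named leaf. Such a tree
edge exists since $n\ge3$. The remaining tree edges keep their terminals and their order along
paths, so (T1) and (T2) still hold.
\end{proof}

Fix a terminal tree $T$. Deleting a tree edge $f$ leaves two subtrees. We call their sets of named
leaves the \emph{sides} of $f$, and denote them by $A$ and $\ol A=V\setminus A$. Both sides have the
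terminal set $B_A=B_{\ol A}=B_f$. Let $A^+$ consist of $B_f$ and the terminals of all tree edges in
the subtree of $A$. By (T1) we have $A\subseteq A^+$, and by (T2),
\begin{equation}\label{eq:sep}
\text{every path of $G$ from $A^+$ to $\ol A^+$ meets $B_A$.}
\end{equation}
Write $B_A=\{s,t\}$ in a fixed order, where possibly $s=t$. The \emph{offset} of $x\in A$ is
\[
\delta_A(x)=d(x,s)-d(x,t).
\]

\subsection{Two-terminal profiles}

The following lemma is the reason that two terminals are easy.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $A$ be a side and let $y,z\in\ol A^+$. There is a monotone function
$\varphi:\mathbb R\to\mathbb R$ such that $d(x,y)-d(x,z)=\varphi(\delta_A(x))$ for all $x\in A$.
\end{lemma}

\begin{proof}
Put $\theta_y=d(t,y)-d(s,y)$, and define $\theta_z$ likewise. By \eqref{eq:sep},
\[
d(x,y)=\min\{d(x,s)+d(s,y),\ d(x,t)+d(t,y)\}=d(x,t)+d(s,y)+\min\{\delta_A(x),\theta_y\}.
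\]
Subtracting the same identity for $z$, we may take
\[
\varphi(\delta)=d(s,y)-d(s,z)+\min\{\delta,\theta_y\}-\min\{\delta,\theta_z\}.
\]
This function is nondecreasing if $\theta_y\ge\theta_z$ and nonincreasing otherwise.
\end{proof}

Let $X$ and $\widehat X$ be nonempty subsets of $A$. We call $\widehat X$ a \emph{proxy} for $X$ if
the two sets have the same smallest offset and the same largest offset. A proxy need not be a subset
of $X$.

\begin{corollary}[Extreme offsets suffice]\label{cor:proxy}
Let $\widehat X$ be a proxy for $X\subseteq A$, and let $y\in\ol A^+$.
\begin{itemize}
\item[(a)] For every $z\in\ol A^+$, the function $x\mapsto d(x,y)-d(x,z)$ has the same minimum and
the same maximum on $\widehat X$ as on $X$.
\item[(b)] A nonempty set $Z\subseteq\ol A^+$ lies on a geodesic from a vertex of $X$ to $y$ if and
only if it lies on a geodesic from a vertex of $\widehat X$ to $y$.
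\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:mono}, since a monotone function takes its extreme values at
extreme arguments. For (b), let $P$ be a geodesic from $x\in X$ to $y$ that contains $Z$, and let $z$
be the first vertex of $Z$ on $P$. Then $d(x,y)-d(x,z)=d(z,y)$. By (a), some $x'\in\widehat X$
satisfies $d(x',y)-d(x',z)\ge d(z,y)$, and the triangle inequality forces equality. So a geodesic
from $x'$ to $z$, followed by the part of $P$ from $z$ to $y$, is a geodesic that contains $Z$. The
converse holds because $X$ is also a proxy for $\widehat X$.
\end{proof}

\begin{definition}[Profile and supply]
A \emph{profile} on a side $A$ is either the symbol $\bot$ or a triple $\sigma=(\delta^-,\delta^+,\F)$,
where $\delta^-\le\delta^+$ are offsets of vertices of $A$ and $\F$ is a family of nonempty subsets
of $B_A$. We write $\F(\sigma)=\F$ and $\F(\bot)=\emptyset$.

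The \emph{supply} of a set $X\subseteq A$ is the following profile $\sigma_A(X)$. If $X$ is empty, it
is $\bot$. Otherwise $\delta^-$ and $\delta^+$ are the smallest and largest offsets in $X$, and $\F$
consists of the nonempty sets $Z\subseteq B_A$ that lie on a single geodesic with both ends in $X$.
\end{definition}

There are at most $8|A|^2+1$ profiles on $A$.

\paragraph{Composition.}
An internal node of $T$ partitions $V$ into three sides. Let $A_1,A_2$ be any two of them. Their
union $A$ is the complement of the third, so it is also a side. From the definitions,
\begin{equation}\label{eq:outside}
A_2\cup B_A\subseteq\ol{A_1}^{\,+}\qquad\text{and}\qquad A_1\cup B_A\subseteq\ol{A_2}^{\,+}.
\end{equation}
Let $\sigma_i$ be a profile on $A_i$ for $i=1,2$. If $\sigma_i=\bot$, put $\widehat X_i=\emptyset$.
Otherwise let $\widehat X_i$ consist of one vertex of $A_i$ for each of the two offsets in $\sigma_i$,
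chosen by a fixed rule. We define a profile $\sigma_1\oplus\sigma_2$ on $A$. It is $\bot$ if
$\sigma_1=\sigma_2=\bot$. Otherwise:
\begin{enumerate}
\item Its offsets are the minimum and the maximum of $\delta_A$ on $\widehat X_1\cup\widehat X_2$.
\item Its family consists of the nonempty sets $Z\subseteq B_A$ that lie on a geodesic from $p$ to
$q$, where either $p\in\widehat X_1$ and $q\in\widehat X_2$, or
$\{p,q\}\in\F(\sigma_1)\cup\F(\sigma_2)$. In the second case $p=q$ is allowed.
\end{enumerate}
A set $\{z,z'\}$, with $z=z'$ allowed, lies on a geodesic from $p$ to $q$ exactly when
$d(p,z)+d(z,z')+d(z',q)=d(p,q)$ for one of the two orders of $z,z'$. Given the distance matrix, we
can therefore compute $\sigma_1\oplus\sigma_2$ in constant time.

\begin{lemma}[Correctness of composition]\label{lem:compose}
For all $X_1\subseteq A_1$ and $X_2\subseteq A_2$,
\[
\sigma_A(X_1\cup X_2)=\sigma_{A_1}(X_1)\oplus\sigma_{A_2}(X_2).
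\]
\end{lemma}

\begin{proof}
Write $\sigma_i=\sigma_{A_i}(X_i)$. The claim is clear if both sets are empty. If $X_i$ is empty, so
is $\widehat X_i$; otherwise $\widehat X_i$ is a proxy for $X_i$. By \eqref{eq:outside}, we may apply
Corollary~\ref{cor:proxy}(a) on the side $A_i$ with $y,z$ the terminals of $A$. Thus $\delta_A$ has
the same extreme values on $\widehat X_i$ as on $X_i$, and the two offsets are correct.

Now fix a nonempty $Z\subseteq B_A$. A geodesic with both ends in $X_1\cup X_2$ is of one of two
kinds.

\emph{One end in each set.} By \eqref{eq:outside}, we may apply Corollary~\ref{cor:proxy}(b) first on
$A_1$, with $y\in X_2$, and then on $A_2$, with $y\in\widehat X_1$. This shows that $Z$ lies on a
geodesic between a vertex of $X_1$ and a vertex of $X_2$ if and only if it lies on one between a
vertex of $\widehat X_1$ and a vertex of $\widehat X_2$.

\emph{Both ends in the same set $X_i$.} Let $P$ be such a geodesic, and suppose that it contains $Z$.
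For each $z\in Z$, both subpaths from $z$ to the ends of $P$ meet $B_{A_i}$, by \eqref{eq:sep} and
\eqref{eq:outside}. Let $p$ and $q$ be the first and last vertices of $B_{A_i}$ on $P$. Then
$\{p,q\}\in\F(\sigma_i)$, and $Z$ lies on the subpath of $P$ from $p$ to $q$, which is a geodesic.
Conversely, suppose that $\{p,q\}\in\F(\sigma_i)$ and that $Z$ lies on a geodesic $Q$ from $p$ to $q$.
Some geodesic with both ends in $X_i$ contains $p$ and $q$. Replacing its subpath between them by $Q$
gives a geodesic with the same ends that contains $Z$.

These two kinds match the two cases in the definition of $\oplus$, so the family is correct.
\end{proof}

\subsection{Projection of demands}

Root $T$ at an arbitrary leaf $\rho$, and call a side \emph{lower} if it does not contain $\rho$. A
lower side is either a single vertex or the union of two lower sides at a common node, its
\emph{children}.

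A \emph{demand} of a lower side $A$ is a profile $\lambda$ on $\ol A$. It stands for the supply that
the rest of the solution is required to have. Suppose that $A$ has children $A_1,A_2$ with supplies
$\sigma_1,\sigma_2$. The three sides at their common node are $A_1$, $A_2$, and $\ol A$, and we have
$\ol{A_1}=A_2\cup\ol A$ and $\ol{A_2}=A_1\cup\ol A$. So composition also defines the
\emph{projected demands}
\[
\sigma_2\oplus\lambda\ \text{ of }A_1\qquad\text{and}\qquad\sigma_1\oplus\lambda\ \text{ of }A_2.
\]

\begin{definition}[Safe sets]
Let $A$ be a lower side with demand $\lambda$, and let $X\subseteq A$. If $A=\{v\}$, then $X$ is
\emph{safe for $\lambda$} when $v\in X$ or $\{v\}\in\F(\lambda)$. If $A$ has children $A_1,A_2$, put
$X_i=X\cap A_i$. Then $X$ is \emph{safe for $\lambda$} when $X_1$ is safe for
$\sigma_{A_2}(X_2)\oplus\lambda$ and $X_2$ is safe for $\sigma_{A_1}(X_1)\oplus\lambda$.
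\end{definition}

For every lower side $A$, the dynamic program fills a table $D_A(\sigma,\lambda)$ indexed by a
profile $\sigma$ on $A$ and a demand $\lambda$. The minimum of an empty set is $\infty$.

\paragraph{Single-vertex tables.} If $A=\{v\}$, set
\[
D_A(\sigma,\lambda)=
\begin{cases}
\kappa(v) & \text{if }\sigma=\sigma_A(\{v\}),\\
0 & \text{if }\sigma=\bot\text{ and }\{v\}\in\F(\lambda),\\
\infty & \text{otherwise.}
\end{cases}
\]

\paragraph{Internal nodes.} If $A$ has children $A_1,A_2$, set
\begin{equation}\label{eq:rec}
D_A(\sigma,\lambda)=\min_{\sigma_1\oplus\sigma_2=\sigma}
\Bigl(D_{A_1}(\sigma_1,\sigma_2\oplus\lambda)+D_{A_2}(\sigma_2,\sigma_1\oplus\lambda)\Bigr).
\end{equation}

\subsection{Correctness}

We first show that safety is the same as coverage once the demand is met. We then show that the
tables optimize over safe sets.

\begin{lemma}[Coverage testing]\label{lem:coverage}
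Let $A$ be a lower side, $X\subseteq A$, $Y\subseteq\ol A$, and $\lambda=\sigma_{\ol A}(Y)$. Then $X$
is safe for $\lambda$ if and only if $A\subseteq I(X\cup Y)$.
\end{lemma}

\begin{proof}
We induct on $|A|$. Let $A=\{v\}$. If $v\in X$, both statements hold. Otherwise $X\cup Y=Y$. Since
$B_{\ol A}=\{v\}$, we have $\{v\}\in\F(\lambda)$ exactly when $v\in I(Y)$.

Now let $A$ have children $A_1,A_2$. Lemma~\ref{lem:compose} gives
$\sigma_{A_2}(X_2)\oplus\lambda=\sigma_{\ol{A_1}}(X_2\cup Y)$. By induction, $X_1$ is safe for this
demand if and only if $A_1\subseteq I(X_1\cup X_2\cup Y)$. The same holds with the indices exchanged,
and the two statements together give the claim.
\end{proof}

\begin{lemma}[DP invariant]\label{lem:invariant}
For every lower side $A$ and all $\sigma,\lambda$,
\[
D_A(\sigma,\lambda)=\min\{\kappa(X): X\subseteq A,\ \sigma_A(X)=\sigma,\ X\text{ is safe for }\lambda\}.
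\]
\end{lemma}

\begin{proof}
For a single vertex this restates the definition of the table. Otherwise, group the sets
$X=X_1\cup X_2$ by the supplies $\sigma_1,\sigma_2$ of their two parts. By Lemma~\ref{lem:compose},
the sets with supply $\sigma$ are those in the groups with $\sigma_1\oplus\sigma_2=\sigma$. Within one
group, $X$ is safe for $\lambda$ exactly when $X_1$ is safe for $\sigma_2\oplus\lambda$ and $X_2$ is
safe for $\sigma_1\oplus\lambda$. The first condition involves only $X_1$, the second only $X_2$, and
costs add. By induction, the least cost of a safe set in the group is the corresponding term of
\eqref{eq:rec}.
\end{proof}

\begin{theorem}\label{thm:sp}
\WGS{} on graphs of treewidth at most two can be solved with $O(n^6)$ additions, subtractions,
comparisons, and table operations.
\end{theorem}

\begin{proof}
Let $A=V\setminus\{\rho\}$ and $X\subseteq A$, and let $\lambda_\rho=\sigma_{\{\rho\}}(\{\rho\})$. By
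Lemma~\ref{lem:coverage}, the set $X\cup\{\rho\}$ is geodetic exactly when $X$ is safe for
$\lambda_\rho$. The set $X$ itself is geodetic exactly when it is safe for $\bot$ and $\rho\in I(X)$.
As $B_A=\{\rho\}$, the last condition says that $\{\rho\}\in\F(\sigma_A(X))$. By
Lemma~\ref{lem:invariant}, the optimum is therefore
\[
\min\Bigl\{\kappa(\rho)+\min_{\sigma}D_A(\sigma,\lambda_\rho),\ \
\min_{\sigma:\,\{\rho\}\in\F(\sigma)}D_A(\sigma,\bot)\Bigr\}.
\]

For the running time, we first compute $T$ and all distances, and sort the offsets on every side.
This takes $O(n^3)$ operations, and it lets us index tables by the ranks of offsets. The
single-vertex tables take $O(n^3)$ operations in total. At a lower side with children $A_1,A_2$, we
evaluate \eqref{eq:rec} by running through all triples $(\sigma_1,\sigma_2,\lambda)$. There are
$O(|A_1|^2|A_2|^2n^2)$ triples, each handled in constant time, and this bound also covers
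initializing the table. Every pair of vertices other than $\rho$ is split between the children of
exactly one lower side, so $\sum|A_1||A_2|=\binom{n-1}{2}$. The total work is thus at most a constant
times
\[
n^2\sum\bigl(|A_1||A_2|\bigr)^2\le n^2\Bigl(\sum|A_1||A_2|\Bigr)^2\le n^6.
\]
Every length or cost that is computed is a signed sum of $O(n)$ input numbers, so the bit complexity
is polynomial as well.
\end{proof}

\paragraph{Extracting the solution.}
With each finite entry, store a pair $(\sigma_1,\sigma_2)$ that attains the minimum in
\eqref{eq:rec}. Starting from an optimal entry at the root, these pairs select one entry of every
single-vertex table. An optimal set consists of the vertices whose selected supply is not $\bot$,
together with $\rho$ if the root entry has demand $\lambda_\rho$.

\paragraph{Adapting the algorithm to edge geodetic sets.}
Given an unweighted graph $G$, subdivide every edge once. The treewidth remains at most two. A set of
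original vertices is geodetic in the new graph exactly when it is edge geodetic in $G$. Give cost $1$
to the original vertices and cost $n+1$ to the new ones. Since $V$ is edge geodetic in $G$, an
optimal set uses no new vertex. Hence Theorem~\ref{thm:sp} solves \EGS{} in time $O(n^6)$.

\section{Approximation on Graphs of Bounded Treewidth}\label{sec:ptas}

In this section edge lengths are arbitrary and every vertex has cost one.

\subsection{Set up}

A tree decomposition of width $r$ can be turned in polynomial time into a \emph{nice} one of width at
most $r$~\cite[Chapter~7]{CFK+15}. This is a rooted decomposition in which the root and the leaves
have empty bags. Every non-leaf node either has one child and \emph{introduces} or \emph{forgets} one
vertex, or \emph{joins} two children that have the same bag as itself. Let $B_t$ be the bag of a node
$t$, and let $V_t$ be the union of the bags in the subtree of $t$. For $A\subseteq V$, let
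$\partial A$ be the set of vertices outside $A$ with a neighbor in $A$.

\begin{lemma}[Localization]\label{lem:local}
If $S$ is geodetic and $A\subseteq V$, then $A\subseteq I\bigl((S\cap A)\cup\partial A\bigr)$.
\end{lemma}

\begin{proof}
Let $v\in A$, and take a geodesic through $v$ with both ends in $S$. Follow it from $v$ in each
direction until it either ends or reaches a vertex outside $A$. The resulting subpath is a geodesic
through $v$ with both ends in $(S\cap A)\cup\partial A$.
\end{proof}

\paragraph{The algorithm.}
Let $K=\lceil(r+1)/\varepsilon\rceil$. We maintain a set $Q$ of purchased vertices, initially empty,
and a set $U$ of unsettled vertices, initially $V$. For the current $Q$ and $U$, put
\[
A_t=U\cap(V_t\setminus B_t),
\]
and call $X\subseteq V$ a \emph{local solution} at $t$ if $A_t\subseteq I(X\cup B_t\cup Q)$. We process
the nodes so that children come before their parents. At a node $t$:
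\begin{enumerate}
\item Find a smallest local solution $X_t$, by trying sets in order of size.
\item If $|X_t|\ge K$ or $t$ is the root, \emph{cut} at $t$: add $B_t$ to $Q$ and remove $V_t$ from
$U$.
\end{enumerate}
The output is the union of the final $Q$ with the sets $X_t$ of all cut nodes.

\subsection{Correctness}

\begin{lemma}[Local solutions are small]\label{lem:small}
Every node $t$ satisfies $|X_t|\le 2K$.
\end{lemma}

\begin{proof}
Just after a non-root node $t'$ is processed, it has a local solution of size less than $K$. This is
$X_{t'}$ if we did not cut, and the empty set if we did. It remains a local solution until the parent
of $t'$ is processed. Indeed, a node $t''$ that is cut in the meantime is neither an ancestor nor a
descendant of $t'$, so $V_{t''}\cap V_{t'}\subseteq B_{t'}$. Such a cut leaves $A_{t'}$ unchanged and
can only enlarge $Q$.

At a leaf, the empty set is a local solution. At an introduce node, the local solution of the child
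works. At a forget node, it works after adding the forgotten vertex. At a join node, the union of the
local solutions of the two children works. All these sets have size at most $2K$.
\end{proof}

\begin{theorem}
For $r\ge1$ and $0<\varepsilon\le1$, the algorithm runs in time $n^{O(r/\varepsilon)}$ and returns a
geodetic set of size at most $1+\varepsilon$ times the minimum.
\end{theorem}

\begin{proof}
The running time follows from Lemma~\ref{lem:small}. For a cut node $t$, let $A_t$ denote its value
just before the cut. These sets are pairwise disjoint. Every vertex leaves $U$ at some cut node $t$,
where it belongs to $A_t\cup B_t$, so the output is geodetic.

Let $S^*$ be a minimum geodetic set. A vertex of $V_t$ with a neighbor outside $V_t$ lies in $B_t$,
so $\partial U\subseteq Q$ holds throughout. Consequently $\partial A_t\subseteq B_t\cup Q$ when $t$ is
processed. By Lemma~\ref{lem:local}, the set $S^*\cap A_t$ is then a local solution, and so
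$|X_t|\le|S^*\cap A_t|$. Summing over the cut nodes gives $\sum|X_t|\le|S^*|$. In particular there are
at most $|S^*|/K$ cut nodes other than the root. The root bag is empty, so
$|Q|\le(r+1)|S^*|/K\le\varepsilon|S^*|$.
\end{proof}

\section{Hardness on Graphs of Treewidth Three}\label{sec:hard}

We now prove Theorem~\ref{thm:intro-hard}. All graphs in this section are unweighted. Our starting
point is a form of satisfiability in which one must cover a line by choosing one interval from each
of several pairs. Selection problems of this kind were studied by Arkin et al.~\cite{ABC+15}. We
prove hardness of the exact variant that we need.

\begin{problem}[\ISAT{}]
The input is a CNF formula with $m\ge2$ variables and clauses $C_1,\dots,C_N$. For each literal $p$,
the indices of the clauses that contain $p$ form a nonempty interval $J_p=\{\ell_p,\dots,r_p\}$. The
intervals of $p$ and of its negation $\bar p$ are disjoint and have the same size. Is the formula
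satisfiable?
\end{problem}

\begin{lemma}\label{lem:isat}
\ISAT{} is $\NP$-hard.
\end{lemma}

\begin{proof}
Start with a nonempty instance of \textsc{3-Sat} in which every variable occurs. As long as some
literal $p$ occurs in fewer clauses than $\bar p$, add a clause $p\vee w\vee\bar w$ with a fresh
variable $w$. This preserves satisfiability, and afterwards every literal occurs as often as its
negation.

Next, introduce a fresh variable $z_{C,p}$ for each clause $C$ and literal $p\in C$. Replace $C$ by
the clause $\bigvee_{p\in C}z_{C,p}$ and the clauses $\bar z_{C,p}\vee p$ for $p\in C$. This also
preserves satisfiability. Order the clauses so that, for each $p$, the clauses $\bar z_{C,p}\vee p$
are consecutive. The literals $z_{C,p}$ and $\bar z_{C,p}$ occur once each, in different clauses.
Every other literal occurs exactly in its own group of clauses, and the groups of $p$ and $\bar p$
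are disjoint and equally large.
\end{proof}

\subsection{The Construction}

Fix an instance of \ISAT{} and put $M=6N$. Name the two literals of the $i$th variable $u_i$ and
$v_i$, so that $J_{u_i}$ comes before $J_{v_i}$, and let
\[
h_i=\ell_{v_i}-\ell_{u_i}=r_{v_i}-r_{u_i}\in\{1,\dots,N-1\}.
\]
The graph $G$ has the following \emph{junctions}: three \emph{hubs} $a,b,c$; a vertex $q_j$ for each
clause $C_j$; and, for each literal $p$, a vertex $p$, a \emph{guard} $g_p$, and a \emph{sensor}
$y_p$. Junctions are connected by \emph{links}, which are paths with new interior vertices. Their
lengths are as follows, for every $j$, every $i$, and every $p\in\{u_i,v_i\}$; see
Figure~\ref{fig:gadgets}.
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
\hline
\text{link}&\text{length}&\text{link}&\text{length}&\text{link}&\text{length}\\
\hline
q_ja & M+2j    & pc     & M            & py_p & 2M+2N-2h_i\\
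q_jb & M+4N-2j & pg_p   & 2N           & y_pa & M\\
q_jc & M+4N    & g_pa   & M+2N-2\ell_p & y_pc & M+2N\\
ab   & M       & u_iv_i & 2h_i         & u_ib & M+2r_{u_i}\\
\hline
\end{array}
\]
The links at $c$ are called \emph{spokes}, and the links $py_p$ are called \emph{probes}. The
junctions $a$, $b$, $q_j$, $g_p$, and $y_p$ are \emph{marked}, and each of them receives one pendant
neighbor. Let $L$ be the set of pendant vertices, and let $k=|L|+m$. The graph has $O(N+m)$ links of
length $O(N)$, so it can be built in polynomial time.

The component of $G-\{a,b,c\}$ that contains $q_j$ is a \emph{clause gadget}. The component that
contains $u_i$ and $v_i$ is a \emph{variable gadget}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  pl/.style={circle,draw,minimum size=6mm,inner sep=1pt},
  mk/.style={rectangle,draw,minimum size=6mm,inner sep=1pt}]
\node[mk] (a) at (0,2.8) {$a$};
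\node[pl] (c) at (0,-1.7) {$c$};
\node[mk] (b) at (-2.3,1.1) {$b$};
\node[pl] (u) at (-1,0) {$u$};
\node[pl] (v) at (1,0) {$v$};
\node[mk] (gu) at (-1,1.3) {$g_u$};
\node[mk] (gv) at (1,1.3) {$g_v$};
\node[mk] (yu) at (-4,0) {$y_u$};
\node[mk] (yv) at (4,0) {$y_v$};
\draw (u)--(v) (u)--(gu) (gu)--(a) (v)--(gv) (gv)--(a) (u)--(b);
\draw (yu) to[bend left=35] (a);
\draw (yv) to[bend right=35] (a);
\draw[line width=1.6pt] (yu)--(u) (yv)--(v);
\draw[dashed] (c)--(u) (c)--(v) (c)--(yu) (c)--(yv);
\node[mk] (q) at (7.5,0) {$q_j$};
\node[mk] (a2) at (7.5,2.8) {$a$};
\node[mk] (b2) at (6.2,1.1) {$b$};
\node[pl] (c2) at (7.5,-1.7) {$c$};
\draw (q)--(a2) (q)--(b2);
\draw[dashed] (q)--(c2);
\end{tikzpicture}
\caption{A variable gadget with literals $u,v$ (left) and a clause gadget (right). All gadgets share
the hubs $a,b,c$. Lines are links, with spokes dashed and probes bold. Squares are marked junctions.
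The link $ab$ and the pendant vertices are not drawn.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}[Structure]\label{lem:structure}
The graph $G$ is bipartite. Its feedback vertex number is at most $2$, its treewidth is at most $3$,
and its pathwidth is at most $5$.
\end{lemma}

\begin{proof}
All links have even length, so all cycles are even. Every component of $G-\{a,b,c\}$ is a tree with
at most one edge to $b$. Hence $G-\{a,c\}$ is a forest. Adding $a$ and $c$ to all bags of a width-one
decomposition of this forest gives width three.

A \emph{caterpillar} is a path with pendant vertices attached, and it has pathwidth at most one.
Every component of $G-\{a,b,c\}$ contains a path whose deletion leaves only caterpillars. In a
variable gadget, take the path through $y_{u_i},u_i,v_i,y_{v_i}$. In a clause gadget, take the vertex
$q_j$. The other components are paths. Walk along the chosen path. At each vertex $x$, list the path
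decompositions of the caterpillars attached to $x$, with $x$ added to every bag, and then a bag for
the next edge of the path. This gives width at most two. Concatenating these decompositions and
adding $a,b,c$ to every bag gives width at most five.
\end{proof}

\begin{lemma}[Distances to the hubs]\label{lem:dist}
For every clause index $j$ and every literal $p$, the distances to the hubs are
\[
\begin{array}{c|lll}
x & d(x,a) & d(x,b) & d(x,c)\\
\hline
q_j & M+2j & M+4N-2j & M+4N\\
p & M+4N-2\ell_p & M+2r_p & M\\
g_p & M+2N-2\ell_p & M+2N+2r_p & M+2N\\
y_p & M & 2M & M+2N
\end{array}
\]
\end{lemma}

\begin{proof}
Call the links $pg_p$ and $u_iv_i$ \emph{short} and all others \emph{long}. Long links have length at
least $M$, and all links at hubs are long. A path of length less than $2M$ from a non-hub junction to
a hub therefore consists of zero or more short links followed by one long link. All entries of the
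table except $d(y_p,b)$ are at most $M+4N<2M$, so for them it suffices to compare paths of this form.

The junctions $q_j$ and $y_p$ have no short links, so their only such paths are their direct links.
There is no link from $y_p$ to $b$. Hence $d(y_p,b)\ge2M$, and the route through $a$ attains this.

The short links of a variable gadget form the path through $g_{u_i},u_i,v_i,g_{v_i}$. From $p$ or
$g_p$, the best route to $c$ uses the spoke at $p$. The only route to $b$ uses the link $u_ib$, and
its length is as stated because $r_{v_i}=r_{u_i}+h_i$. The best route to $a$ uses the link $g_pa$:
going to the other guard instead costs at least $2h_i$ more, and saves at most
$2|\ell_p-\ell_{\bar p}|=2h_i$.
\end{proof}

Every path between two different gadgets visits a hub. So the distance between junctions in
different gadgets is the smallest of the three sums obtained by adding their rows of the table.

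\begin{corollary}[Interval test]\label{cor:test}
For every $j$ and every literal $p$, we have $c\in I(q_j,p)$ if and only if $j\in J_p$.
\end{corollary}

\begin{proof}
The sums for $a$, $b$, and $c$ are $2M+4N+2(j-\ell_p)$, $2M+4N+2(r_p-j)$, and $2M+4N$. The last is a
minimum exactly when $\ell_p\le j\le r_p$.
\end{proof}

\subsection{Completeness}

\begin{lemma}[Completeness]\label{lem:complete}
If the formula is satisfiable, then $G$ has an edge geodetic set of size $k$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, and let $S$ consist of $L$ and the $m$ true literals. Pendant edges are
covered by geodesics between pendant vertices. Call a junction \emph{active} if it is marked or is a
true literal. A geodesic between two distinct active junctions extends along pendant edges to a
geodesic with both ends in $S$. It thus suffices to place every link on a geodesic between active
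junctions. We describe paths by listing their junctions.

\emph{The links $ab$, $q_ja$, $q_jb$, $g_pa$, and $y_pa$.} Both ends of these links are marked. The
link $ab$ is a geodesic because every other $a$--$b$ path has two long links. The others are
geodesics by Lemma~\ref{lem:dist}.

\emph{The links $pg_p$, $u_iv_i$, and $u_ib$.} They lie on the paths $g_{u_i},u_i,b$ and
$g_{v_i},v_i,u_i,b$, which are geodesics by Lemma~\ref{lem:dist}.

\emph{The spokes $pc$ and $y_pc$.} Let $p'$ be the true literal of a variable other than that of $p$;
it exists since $m\ge2$. From $p'$ to $g_p$, the sums for $a,b,c$ are
\[
2M+6N-2\ell_p-2\ell_{p'},\qquad 2M+2N+2r_p+2r_{p'},\qquad 2M+2N.
\]
From $p'$ to $y_p$, they are
\begin{equation}\label{eq:sensor}
2M+4N-2\ell_{p'},\qquad 3M+2r_{p'},\qquad 2M+2N.
\end{equation}
In both cases the last sum is a minimum. Hence $p',c,p,g_p$ and $p',c,y_p$ are geodesics.

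\emph{The probe $py_p$.} Now let $p'$ be the true literal of the variable of $p$, say the $i$th. The
sums \eqref{eq:sensor} are still valid, so every path from $p'$ to $y_p$ through a hub has length at
least $2M+2N$. The gadget is a tree, so exactly one path from $p'$ to $y_p$ avoids the hubs. It
contains the probe, and its length is $2M+2N-2h_i$ if $p'=p$ and $2M+2N$ otherwise. Thus it is a
geodesic.

\emph{The spoke $q_jc$.} The clause $C_j$ contains a true literal $p$, and $q_j,c,p$ is a geodesic by
Corollary~\ref{cor:test}.
\end{proof}

\subsection{Soundness}

Let $S$ be a geodetic set of size at most $k$. A pendant vertex is never an interior vertex of a
path, so $L\subseteq S$. We first locate the remaining vertices of $S$, and then read off an
assignment. Both steps use the following fact.

\begin{observation}\label{obs:ray}
For every junction $x$ and every link at $x$, some geodesic starts at $x$, has its first edge on that
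link, and ends in $S$.
\end{observation}

\begin{proof}
Let $x'$ be the neighbor of $x$ on the link. Links have length at least two, so $x'$ has degree two.
If $x'\in S$, take the edge $xx'$. Otherwise $x'$ is an interior vertex of a geodesic with both ends
in $S$. That geodesic uses the edge $xx'$, and we take its part that starts at $x$ and continues
through $x'$.
\end{proof}

Let the \emph{region} $R_i$ consist of $u_i$, $v_i$, and the interior vertices of all links at $u_i$
or $v_i$. The regions are disjoint from each other and from $L$. Each $R_i$ induces a tree, and the
vertices outside $R_i$ with a neighbor in it are
\[
\partial R_i=\{b,\ c,\ g_{u_i},\ g_{v_i},\ y_{u_i},\ y_{v_i}\}.
\]

\begin{lemma}[Probes]\label{lem:probe}
Let $p\in\{u_i,v_i\}$, and let $P$ be a geodesic that starts at $y_p$ with an edge of the probe. Then
$P$ ends in $R_i$, and it does not end in the interior of the spoke at $\bar p$.
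\end{lemma}

\begin{proof}
This is clear if $P$ ends before reaching $p$. Otherwise $P$ arrives at $p$ with length
$\mu=2M+2N-2h_i>2M$. Suppose that it later leaves $R_i$, for the first time at a vertex
$x\in\partial R_i$. The vertices $b$, $c$, $y_p$, and $y_{\bar p}$ are all within distance $2M<\mu$ of
$y_p$, the last one through $a$. So $x$ is a guard, and $P$ reaches it with length at least
$\mu+2N>2M+2N$. But $d(y_p,a)+d(a,x)<2M+2N$, a contradiction. Hence $P$ stays in $R_i$ after its
first vertex.

Let $x'$ be the neighbor of $\bar p$ on its spoke. To enter the interior of this spoke inside the
tree $R_i$, the path $P$ must reach $x'$ through $p$ and $\bar p$, with length
$\mu+2h_i+1=2M+2N+1$. The route from $y_p$ to $x'$ through $c$ has length
$(M+2N)+(M-1)=2M+2N-1$. So $P$ does not enter the interior of the spoke.
\end{proof}

\begin{corollary}\label{cor:shape}
We have $S=L\cup\{z_1,\dots,z_m\}$ with $z_i\in R_i$. Moreover, $S$ contains neither $c$ nor an
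interior vertex of any spoke.
\end{corollary}

\begin{proof}
By Observation~\ref{obs:ray} and Lemma~\ref{lem:probe}, the set $S$ meets every region. Since
$|S\setminus L|\le m$, it has exactly one vertex $z_i$ in each region $R_i$ and no other vertex outside
$L$. The geodesics given by Observation~\ref{obs:ray} for the two probes of the $i$th variable must
then both end at $z_i$. By Lemma~\ref{lem:probe}, one of them excludes the interior of the spoke at
$u_i$, and the other excludes the interior of the spoke at $v_i$. The hub $c$ and the interiors of
the remaining spokes are disjoint from $L$ and from all regions.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $G$ has a geodetic set of size at most $k$, then the formula is satisfiable.
\end{lemma}

\begin{proof}
Take $z_1,\dots,z_m$ as in Corollary~\ref{cor:shape}. For each $i$, make true whichever of $u_i,v_i$ is
closer to $z_i$ in $G$, breaking a tie arbitrarily. We show that every clause $C_j$ is satisfied.

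By Observation~\ref{obs:ray}, some geodesic $P$ starts at $q_j$ along its spoke and ends in $S$. By
Corollary~\ref{cor:shape}, it passes through $c$ and runs along the whole of another spoke, to a
junction $x$. If $x=q_{j'}$, then $P$ reaches $x$ with length $2M+8N$, whereas the route through $a$
has length $2M+2j+2j'\le2M+4N$. If $x$ is a sensor, then $P$ reaches it with length $2M+6N$, whereas
the route through $a$ has length $2M+2j$. Both cases are impossible. So $x$ is a literal $p$, say of
the $i$th variable, and $j\in J_p$ by Corollary~\ref{cor:test}.

The path $P$ arrives at $p$ with length $2M+4N$. Every vertex of $\partial R_i$ is closer than this to
$q_j$. Indeed, $b$ and $c$ are at distance less than $2M$. Through $a$, each sensor is at distance at
most $2M+2j$, and each guard is at distance at most $2M+2N+2j-2$. Hence $P$ cannot leave $R_i$ after
$p$, and it ends at $z_i$.

Suppose that $d(\bar p,z_i)\le d(p,z_i)$. The walk that follows $q_j,c,\bar p$ and then a geodesic to
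$z_i$ is no longer than $P$, so it is a geodesic too. Then $c\in I(q_j,\bar p)$, and
Corollary~\ref{cor:test} gives $j\in J_{\bar p}$. This contradicts $J_p\cap J_{\bar p}=\emptyset$.
Therefore $p$ is strictly closer to $z_i$ than $\bar p$ is. So $p$ is true, and it satisfies $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-hard}]
Both problems are in $\NP$, since a solution can be checked from the distance matrix. Every edge
geodetic set is geodetic. So by Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the pair $(G,k)$ is a
yes-instance of either problem exactly when the formula is satisfiable. The theorem now follows from
Lemmas~\ref{lem:isat} and~\ref{lem:structure}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Across a separator of two vertices, a partial geodetic set is described by two numbers and three
bits. Across a separator of three vertices, it can encode a truth assignment. This difference fixes
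the complexity of \GS{} for every bound on the treewidth and every bound on the feedback vertex
number.

For pathwidth a gap remains. Our algorithm covers pathwidth two and our reduction has pathwidth at
most five, which leaves the values three and four undecided. The reduction is also not planar, since
three clause gadgets and the hubs contain a subdivision of $K_{3,3}$. We do not know whether the
problem is hard on planar graphs of treewidth three.

On the algorithmic side, the exponent six comes from tracking two extreme offsets on each of three
sides, and it would be interesting to know whether they can be handled separately. Our approximation
scheme raises two further questions: whether its running time can be improved to
$f(r,\varepsilon)\cdot n^{O(1)}$, and whether a scheme exists when vertices have costs. In that
setting a separator may be too expensive to buy.

\end{document}
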